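\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\title[Permutations do not slow a walk on a tree]{Permutations do not slow a random walk on a regular tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Angel, Richey, Spinka and Yehudayoff showed that permuting the vertices of a regular tree between the steps of a lazy random walk leaves the walker stochastically at least as far from its starting point.
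  We give a one-page proof, which replaces their isoperimetric and convexity inequalities by a counting identity.
\end{abstract}

\maketitle

\section{Introduction}

On a regular tree of degree at least three, a random walk escapes at a linear rate.
Imagine an adversary who shuffles the vertices after every step, but who never sees the walker.
Angel, Richey, Spinka and Yehudayoff~\cite{ARSY} proved that the best way for such an adversary to keep a lazy walker near the root is to do nothing.
This note addresses the question: {\em How much geometry does one need to see this?}

It turns out to be enough to know that a typical vertex has one parent and a fixed number of children.
The neighbors of any finite set, counted with multiplicity, can be sorted into a few sets whose sizes do not depend on the shape of the original set.
The theorem then follows by induction on time.

\subsection{Permuted random walks}

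Let $d\ge2$ and let $\T_d$ be the infinite $d$-regular tree.
We label its vertices in breadth-first order, so that the vertex set is $V=\{0,1,2,\dots\}$.
The root is $0$, its children are $1,\dots,d$, and the children of $v\ge1$ are $(d-1)v+2,\dots,(d-1)v+d$.
Write $|v|$ for the distance from $v$ to the root, and $N(v)$ for the set consisting of $v$ and its $d$ neighbors.
As in~\cite{ARSY}, a set of the form $\{0,\dots,s-1\}$ with $s\ge0$ is a \textbf{quasi-ball}.
The balls $B_n=\{v:|v|\le n\}$ are examples.
For finite $J\subset V$, let $J^\#$ be the quasi-ball with $|J|$ elements.

Fix arbitrary bijections $\pi_1,\pi_2,\dots$ of $V$.
The lazy walk $(X_t)$ and the permuted walk $(Y_t)$ both begin at $0$.
To get $X_{t+1}$, pick a uniform element of $N(X_t)$.
To get $Y_{t+1}$, pick a uniform element of $N(Y_t)$ and apply $\pi_{t+1}$ to it.
The laws of $X_t$ and $Y_t$ are denoted by $p_t$ and $q_t$.

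Walks of this kind appear in several settings.
Their hitting times on finite graphs were bounded by Pymar and Sousi~\cite{PS} and by Ganguly and Peres~\cite{GP}.
Chatterjee and Diaconis~\cite{CD} used them to accelerate mixing, and Gou\"ezel~\cite{Go} used them to study escape rates in hyperbolic spaces.
Our goal is a new proof of the main result of~\cite{ARSY}.

\begin{theorem}[\cite{ARSY}]\label{thm:lazy}
  Let $d\ge2$. Whatever the permutations $(\pi_t)$ are,
  \[ \Pr[|Y_t|\ge n]\ge\Pr[|X_t|\ge n] \qquad\text{for all } t,n\ge0 . \]
  Consequently, $\E|Y_t|\ge\E|X_t|$ for every $t$, and almost surely $\liminf_{t\to\infty}|Y_t|/t\ge\frac{d-2}{d+1}$.
\end{theorem}

The proof also gives the stronger forms of the theorem found in~\cite{ARSY}.
A distribution $p$ on $V$ is \textbf{greedily arranged} if $p(0)\ge p(1)\ge\cdots$.
It \textbf{majorizes} $q$ if $\max_{|J|=s}p(J)\ge\max_{|J|=s}q(J)$ for every $s$.
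Let $p'$ be the distribution obtained from $p$ by one lazy step.

\begin{theorem}[\cite{ARSY}]\label{thm:major}
  The property ``$p$ is greedily arranged and majorizes $q$'' passes from $(p,q)$ to $(p',q')$.
  It holds for $(p_t,q_t)$ at every time $t$.
\end{theorem}

Sections~\ref{sec:split} and~\ref{sec:lazy} prove both theorems in full.
The remaining two sections are supplements, which we describe next.

\subsection{Non-lazy random walks}

Define $(S_t)$ and $(Z_t)$ like $(X_t)$ and $(Y_t)$, with $N'(v)=N(v)\setminus\{v\}$ in place of $N(v)$.
A small change in the counting recovers the following result as well.

\begin{theorem}[\cite{ARSY}]\label{thm:simple}
  Let $d>2$. Whatever the permutations are, $\Pr[|Z_t|+2\ge n]\ge\Pr[|S_t|\ge n]$ for all $t,n\ge0$.
  Consequently, $\E|Z_t|\ge\E|S_t|-2$, and almost surely $\liminf_{t\to\infty}|Z_t|/t\ge\frac{d-2}{d}$.
\end{theorem}

\subsection{The speed process}

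Treating parents and children separately also lets us compare entire trajectories.
The next statement was proved in~\cite{ARSY} under the assumption that every $\pi_t$ is an automorphism.

\begin{theorem}\label{thm:coupling}
  Let $d>2$. For arbitrary permutations $(\pi_t)$, the two lazy processes can be coupled so that, almost surely, $|Y_t|\ge|X_t|-2\log t$ for all large $t$.
\end{theorem}

By~\cite[Theorem~1.8]{ARSY}, two ordinary lazy walks on $\T_d$ with $d>2$ can be coupled so that, almost surely, the depth of one exceeds that of the other by at least $t^{1/2-o(1)}$.
Composing the two couplings gives $|Y_t|-|X_t|\ge t^{1/2-o(1)}$ for arbitrary permutations.
In particular, one can always arrange that $|Y_t|\ge|X_t|$ eventually, which answers a question in~\cite[Section~1.3]{ARSY}.

\subsection{Earlier arguments}

The induction on time and the comparison with quasi-balls are taken from~\cite{ARSY}.
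What is new is the inductive step, which is where the work lies.
In~\cite{ARSY}, the function $\sum_{v\in J}\one_{N(v)}$ is cut into its level sets, as in the evolving sets of Morris and Peres~\cite{MP}.
The sizes of these sets vary with the shape of $J$.
Controlling them takes an exact formula for the size of a neighborhood, an isoperimetric inequality that accounts for isolated points, an induction in the dominance order on partitions, and Karamata's inequality.
We cut the same function into sets that need not be nested.
Their sizes are then exactly the same for $J$ as for $J^\#$, and all four ingredients become unnecessary.

Another route goes through the convolution-rearrangement inequality of Pruss~\cite{Pr}, who uses the same ordering of the tree and extends a theorem of Hardy and Littlewood on the line~\cite[Chapter~X]{HLP}.
Its nearest-neighbor case, together with summation by parts, yields Theorem~\ref{thm:major}.
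That inequality is proved by repeated two-point symmetrization along a family of reflections of the tree compatible with the ordering.
We use neither the inequality nor its method.

\section{Splitting neighborhoods}\label{sec:split}

Let $\hat v$ denote the parent of a vertex $v\ne0$.
In our labeling, $\hat1=0$ and
\begin{equation}\label{eq:parent}
  \hat v=\Big\lfloor\frac{v-2}{d-1}\Big\rfloor \qquad\text{for } v\ge2 .
\end{equation}

\begin{lemma}\label{lem:split}
  For every finite $J\subset V$ there are finite sets $J_0,\dots,J_d\subset V$ such that
  \[ \sum_{v\in J}\one_{N(v)}=\sum_{i=0}^d\one_{J_i}
     \qquad\text{and}\qquad
     \sum_{v\in J^\#}\one_{N(v)}=\sum_{i=0}^d\one_{(J_i)^\#} . \]
\end{lemma}

\begin{proof}
  Let $s=|J|$.
  If $s\le1$, take $J_0=\bigcup_{v\in J}N(v)$ and leave the other sets empty; this works because $N(0)$ is a quasi-ball.
  Suppose that $s\ge2$.
  Automorphisms of the tree preserve neighborhoods and sizes, so we may assume that $J$ contains the root.
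  Write its elements as $0=u_0<u_1<\dots<u_{s-1}$, and form $d+1$ lists:
  \begin{align*}
    J_0 &: \quad u_0, \text{ followed by the children of } u_0,u_1,\dots,u_{s-1}; \\
    J_1 &: \quad \hat u_1,\ u_1,\ u_2,\ \dots,\ u_{s-1}; \\
    J_i &: \quad \hat u_i,\ \hat u_{i+(d-1)},\ \hat u_{i+2(d-1)},\ \dots \qquad (2\le i\le d).
  \end{align*}
  The last line uses all indices below $s$.
  In other words, the parents $\hat u_2,\dots,\hat u_{s-1}$ are dealt like cards into $d-1$ piles, some of which may be empty.

  For each $j$, we have entered $u_j$, its children, and its parent (if $j\ge1$) once each.
  So the first identity holds provided that no list has a repeated entry.
  For $J_0$, this is because distinct vertices have distinct children and the root is not a child.
  For $J_1$, it is because $\hat u_1<u_1$.
  For the other lists, if $j\ge2$ then $u_j\ge2$ and $u_{j+d-1}\ge u_j+d-1$, so $\hat u_{j+d-1}>\hat u_j$ by~\eqref{eq:parent}.

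  The length of each list depends only on $s$.
  Now carry out the same construction for $J^\#$, that is, with $u_j=j$.
  By the labeling and~\eqref{eq:parent}, every list then reads $0,1,2,\dots$ until it ends.
  The resulting sets are therefore $(J_0)^\#,\dots,(J_d)^\#$, which gives the second identity.
\end{proof}

For example, let $d=3$ and $J=\{0,4,5,6,8\}$. The four sets for $J$ and for $J^\#$ are
\[
\begin{array}{lllll}
  J: & \{0,1,2,3,10,\dots,15,18,19\}, & \{1,4,5,6,8\}, & \{1,3\}, & \{2\}; \\[2pt]
  J^\#: & \{0,\dots,11\}, & \{0,1,2,3,4\}, & \{0,1\}, & \{0\}.
\end{array}
\]

\section{Lazy random walks}\label{sec:lazy}

For distributions $p$ and $q$ on $V$, say that $p$ \textbf{controls} $q$ if $q(J)\le p(J^\#)$ for every finite $J\subset V$.

\begin{prop}\label{prop:step}
  If $p$ controls $q$, then $p'$ controls $q'$.
\end{prop}

\begin{proof}
  We have $(d+1)q'(v)=q(N(v))$, and likewise for $p$.
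  By Lemma~\ref{lem:split},
  \[ (d+1)\,q'(J)=\sum_{i=0}^d q(J_i)\le\sum_{i=0}^d p\big((J_i)^\#\big)=(d+1)\,p'(J^\#). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lazy}]
  Both $p_0$ and $q_0$ are the point mass at the root, so $p_0$ controls $q_0$.
  If $p_t$ controls $q_t$, then, since permutations preserve sizes,
  \[ q_{t+1}(J)=q_t'\big(\pi_{t+1}^{-1}(J)\big)\le p_t'(J^\#)=p_{t+1}(J^\#). \]
  Hence $p_t$ controls $q_t$ for all $t$.
  Taking $J=J^\#=B_n$ gives $\Pr[|Y_t|\le n]\le\Pr[|X_t|\le n]$, which is the required domination.

  The two consequences are routine.
  Summing tail probabilities compares the expectations.
  For the speed, let
  \begin{equation}\label{eq:H}
    H_t=\xi_1+\dots+\xi_t,\qquad
    \Pr[\xi_k=1]=\tfrac{d-1}{d+1},\quad \Pr[\xi_k=0]=\Pr[\xi_k=-1]=\tfrac1{d+1},
  \end{equation}
  with the $\xi_k$ independent.
  An increment of $|X_t|$ has the law of $\xi_1$ away from the root, and that of $|\xi_1|$ at the root.
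  So $|X_t|$, and therefore $|Y_t|$, stochastically dominates $H_t$.
  For $\eps>0$, Hoeffding's inequality~\cite{Ho} for independent summands in $[-1,1]$ gives
  \[ \Pr\big[|Y_t|\le(\tfrac{d-2}{d+1}-\eps)t\big]\le\Pr[H_t\le\E H_t-\eps t]\le e^{-\eps^2t/2}. \]
  This is summable in $t$, so almost surely only finitely many of these events occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:major}]
  A distribution is greedily arranged if and only if it controls itself (for ``if'', take $J=\{0,\dots,i-1,i+1\}$).
  For such a distribution $p$, the maximum of $p$ over sets of a given size is attained at the quasi-ball, so majorizing $q$ is the same as controlling $q$.
  The property in the theorem thus says that $p$ controls both $p$ and $q$, and Proposition~\ref{prop:step} preserves it.
  We have seen that $p_t$ controls $q_t$.
  Taking all permutations to be the identity shows that $p_t$ also controls itself.
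\end{proof}

\begin{remark}
  Any holding probability $\gamma\ge\frac1{d+1}$ is covered too.
  One step then sends $q$ to $\theta q+(1-\theta)q'$, where $\theta=\frac{(d+1)\gamma-1}{d}\in[0,1]$.
  The inequalities defining control are linear in $(p,q)$, so Proposition~\ref{prop:step} remains valid.
  Both theorems follow as before, with speed $(1-\gamma)\frac{d-2}{d}$.
\end{remark}

\section{Simple random walks}

For $a\in\{0,1\}$, let $V_a$ be the set of vertices whose depth has parity $a$.
For finite $J\subset V$, let $J^a$ consist of the $|J|$ smallest elements of $V_a$.

\begin{lemma}\label{lem:split2}
  For every finite $J\subset V$ there are finite sets $J_0,\dots,J_{d-1}$ such that, for both values of $a$,
  \[ \sum_{v\in J}\one_{N'(v)}=\sum_{i=0}^{d-1}\one_{J_i}
     \qquad\text{and}\qquad
     \sum_{v\in J^a}\one_{N'(v)}=\sum_{i=0}^{d-1}\one_{(J_i)^{1-a}} . \]
\end{lemma}

\begin{proof}
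  We may assume that $J$ is non-empty.
  Some edge leaves $J$, so after applying an automorphism we have $0\in J$ and $1\notin J$.
  Write the elements of $J$ as $u_0<\dots<u_{s-1}$.
  Let $J_0$ list their children, and for $1\le i\le d-1$ let $J_i$ list $\hat u_i,\hat u_{i+(d-1)},\hat u_{i+2(d-1)},\dots$.
  Since $u_1\ge2$, it follows as before that no list has a repeated entry.
  This proves the first identity, with lengths that depend only on $s$.

  Write $V_0=\{x_0<x_1<\cdots\}$ and $V_1=\{y_0<y_1<\cdots\}$, so that $x_0=0$ and $y_0=1$.
  The vertices $v\ge2$ come in blocks of $d-1$ siblings, one block per parent, in the order of the parents.
  Hence for $j\ge1$,
  \[ \hat x_j=y_k \quad\text{and}\quad \hat y_j=x_k, \qquad\text{where } k=\big\lfloor\tfrac{j-1}{d-1}\big\rfloor . \]
  When $u_j=x_j$, every list therefore reads $y_0,y_1,\dots$, which gives the second identity for $a=0$.
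  The display also shows that exchanging $x_j$ with $y_j$ for all $j$ is an automorphism, and the case $a=1$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
  Repeating the induction of Section~\ref{sec:lazy} with Lemma~\ref{lem:split2} gives $\Pr[Z_t\in J]\le\Pr[S_t\in J^a]$ for all finite $J$, where $a$ is the parity of $t$.
  For $d>2$ and $n\ge0$,
  \begin{equation}\label{eq:volume}
    |B_n|=\frac{d(d-1)^n-2}{d-2}\le d(d-1)^n .
  \end{equation}
  Thus the spheres of radii $n+1$ and $n+2$ each have at least $|B_n|$ vertices.
  One of them lies in $V_a$, so $(B_n)^a\subset B_{n+2}$ and $\Pr[|Z_t|\le n]\le\Pr[|S_t|\le n+2]$.
  The expectation and the speed are handled as in Section~\ref{sec:lazy}, now with $\Pr[\xi_k=1]=\frac{d-1}d$ and $\Pr[\xi_k=-1]=\frac1d$.
\end{proof}

\section{No exceptional times}

Here we orient the tree towards an end, a standard device (see~\cite{Wo}), and let the two walks take steps of the same type.
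The estimate is a conditional $\ell^\infty$ analogue of the $\ell^2$ argument in~\cite[Section~1.4]{ARSY}.

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
  Fix an infinite ray from the root.
  Each vertex has one \emph{upper} neighbor, in the direction of the end of the ray, and $d-1$ \emph{lower} neighbors.
  Take $\xi=(\xi_t)$ and $H_t$ as in~\eqref{eq:H}.
  At step $t$, each walker moves to its upper neighbor if $\xi_t=-1$, stays if $\xi_t=0$, and moves to an independently chosen uniform lower neighbor if $\xi_t=1$.
  The second walker then applies $\pi_t$.
  This is a coupling of $(X_t)$ and $(Y_t)$.

  Condition on $\xi$, and consider the largest atom in the law of the second walker.
  A downward step divides it by $d-1$, an upward step multiplies it by at most $d-1$, and staying or permuting leaves it unchanged.
  Hence $\Pr[Y_t=v\mid\xi]\le(d-1)^{-H_t}$ for every $v$.
  By~\eqref{eq:volume}, at most $d(d-1)^r$ vertices have depth at most $r$, for any real $r$.
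  Therefore
  \[ \Pr\big[|Y_t|\le H_t-\tfrac32\log t\big]\le d(d-1)^{-\frac32\log t}\le d\,t^{-\frac32\log2}. \]
  Since $\frac32\log2>1$, almost surely $|Y_t|>H_t-\frac32\log t$ for all large $t$.

  Let $m(v)$ be the number of edges that the ray shares with the path from the root to $v$.
  The function $|v|-2m(v)$ drops by one in an upward step and grows by one in a downward step, so $H_t=|X_t|-2m(X_t)$.
  By time $t$, the first walker has visited the vertex of the ray at depth $m(X_t)$, where this function equals $-m(X_t)$.
  It follows that $|X_t|\le H_t-2\inf_{k\ge0}H_k$.
  The infimum is almost surely finite because $\E\xi_1>0$.
  So $|X_t|\le H_t+\frac12\log t$ for all large $t$, and the two bounds together prove the theorem.
\end{proof}

\end{document}
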